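\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem*{introex}{Example}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
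\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Failure of categorical Nielsen realization]{The failure of Nielsen realization for derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The categorical Nielsen realization problem of Fan and Lai asks whether a finite group of autoequivalences must fix a Bridgeland stability condition. We show that the answer is negative for smooth complex projective varieties of each dimension $n\geq 3$. In fact, every finite group $G$ acts on the derived category of some $n$-fold $X$ in such a way that the induced action on $\Stab(X)$ is free.

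When $G$ has odd order and $n=3$, the action can be chosen to preserve a connected component of $\Stab(X)$ that contains geometric stability conditions. To prove this, we use a mass-Hom bound to build families of stability conditions on a small resolution out of a single stability condition on a nodal threefold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Br07}, Bridgeland associated to a triangulated category $\cD$ a complex manifold $\Stab(\cD)$, on which the group $\Aut(\cD)$ of exact autoequivalences acts. A point of $\Stab(\cD)$ consists of a central charge $Z$ and a category $\cP(\phi)$ of semistable objects for each phase $\phi\in\bR$. (Our conventions are in Section~\ref{S:prelim}.) When $\cD=\Db(X)$ for a smooth complex projective variety $X$, we write $\Stab(X)$ for the manifold of numerical stability conditions. It is now known to be nonempty \cite{Li,LLL}.

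There are two reasons to expect finite subgroups of $\Aut(\cD)$ to have fixed points. First, a stability condition plays the role of a polarization, and polarizations can be averaged. For this reason a finite group of \emph{automorphisms} of $X$ does fix a point of $\Stab(X)$ (Corollary~\ref{C:nonempty}). Second, $\Stab(\cD)$ and $\Aut(\cD)$ are analogous to Teichm\"uller space and the mapping class group, where the existence of fixed points is Kerckhoff's solution of the Nielsen realization problem \cite{Ker}. Fixed points are useful: they give stability conditions on equivariant categories \cite{MMS}, and they are the tool by which Fan and Lai classify finite groups of autoequivalences of K3 surfaces of Picard number one. Following a suggestion of Huybrechts for K3 surfaces, Fan and Lai posed the following.

\begin{problem}[Categorical Nielsen realization, {\cite[\S1.1]{FL}}]
Must a finite subgroup of $\Aut(\cD)$ have a fixed point in $\Stab(\cD)$? Must a finite subgroup of $\Aut(\cD)/\bZ[2]$ have a fixed point in $\Stab(\cD)/\bC$?
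\end{problem}

In this paper we answer both questions negatively for derived categories of smooth projective varieties. There are three parts to the argument:
\begin{enumerate}
\item We construct actions of finite groups on $\Db(X)$ by transport from a complete variety $X'$ that is derived equivalent to $X$ but is not projective.
\item We show that an invariant central charge vanishes on a certain sheaf, and that the central charge of a stability condition never does.
\item We construct a connected family of stability conditions that is carried to itself by the group. This shows that the failure is not explained by disconnectedness of $\Stab(X)$.
\end{enumerate}

\subsection*{Main results about finite group actions}

\begin{introthm}[=Theorem~\ref{T:free}]\label{T:A}
Let $G$ be a nontrivial finite group and let $n\geq 3$. There are a smooth complex projective $n$-fold $X$ and an action of $G$ on $\Db(X)$ such that $\Stab(X)\neq\emptyset$, and $G$ acts freely on both $\Stab(X)$ and $\Stab(X)/\bC$.
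\end{introthm}

Stability manifolds can be disconnected \cite{No,OY}, so one might hope to repair the problem by asking only about groups that preserve a component. This also fails. Recall that a stability condition is \emph{geometric} if the skyscraper sheaves of all closed points are stable of the same phase.

\begin{introthm}[=Theorem~\ref{T:component}]\label{T:B}
If $G$ has odd order and $n=3$, then the action in Theorem~\ref{T:A} can be chosen to preserve a connected component of $\Stab(X)$ that contains geometric stability conditions.
\end{introthm}

Our varieties are minimal, of general type, and of maximal Albanese dimension. The last property is essential to the proof, and we make no claim about Calabi--Yau varieties.

\begin{introex}
Let $G=\bZ/3$ act freely on a product of four curves of genus at least two. Consider a general invariant hypersurface of the form
\[
Y=\{uw=f_1f_2f_3\},
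\]
where $G$ fixes $u$ and $w$ and permutes the $f_i$ cyclically. It has nodes at the points $u=w=f_i=f_j=0$. Such a node can be resolved by blowing up either of the surfaces $D_i=\{u=f_i=0\}$ and $D_j$. Choosing between them by the linear order $1<2<3$ gives a projective threefold $X$, on which $G$ acts only birationally. Choosing by the cyclic order gives a threefold $X'$ on which $G$ acts regularly. On $X'$, each orbit of exceptional curves has numerically trivial sum. The flop equivalence $\Db(X')\cong\Db(X)$ produces an autoequivalence of $\Db(X)$ of order three, and this autoequivalence fixes no stability condition.
\end{introex}

\subsection*{The obstruction}

In the example, an invariant central charge must vanish on $\cO_C(-1)$ for each exceptional curve $C\subset X$. This is not yet a contradiction, because $\cO_C(-1)$ could be unstable. However, $Y$ lies in an abelian variety, and this forces every stability condition on $X$ to restrict to the category of complexes supported on $C$. If $Z(\cO_C(-1))=0$, that category acquires a heart with two simple objects, both of positive Euler characteristic. Calabi--Yau duality shows that both occur with positive coefficient in the class of a point, which has Euler characteristic $1$. This argument, given in Section~\ref{S:obstruction}, applies on every component of $\Stab(X)$.

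\subsection*{Stability conditions near a nodal threefold}

The singular threefold $Y$ does have a $G$-invariant stability condition $\bar\sigma$. One can think of $\bar\sigma$ as a degenerate stability condition on $X$ in which the sheaves $\cO_C(-1)$ have mass zero. In Theorem~\ref{T:lift} we show that it can be deformed to an actual stability condition by giving these sheaves small masses and arbitrary compatible phases. The resulting family is parameterized by a covering space of the complement of a hyperplane arrangement. Theorem~\ref{T:B} follows by finding a connected $G$-invariant piece of this covering.

The main point is to bound the numerical class of a suitable lift to $X$ of a semistable object on $Y$. We deduce this from the \emph{mass-Hom bound}, an inequality introduced by Halpern-Leistner and Robotis \cite{HLR} and established for $\bar\sigma$ in \cite{LLL}.

\subsection*{Related work}

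We list the results closest to ours, together with the ideas that we have borrowed.
\begin{enumerate}
\item Fan and Lai \cite{FL} answer both questions affirmatively for curves, twisted abelian surfaces, generic twisted K3 surfaces, K3 surfaces of Picard number one, and groups of standard autoequivalences of surfaces. We do not know of an earlier counterexample of the form $\Db(X)$.
\item Nordskova \cite{No} gave the first varieties with disconnected stability manifold, and Ouchi and Yoshida \cite{OY} gave more. Hyperplane arrangements in stability manifolds are the subject of \cite{HA}. These papers concern the topology of $\Stab(X)$. The method of resolving in a cyclic order to obtain a non-projective threefold goes back to Hironaka \cite{Hi}.
\item The use of $\Pic^0$ to localize stability conditions over an abelian variety is due to Fu, Li and Zhao \cite{FLZ}, building on Polishchuk \cite{Po}. On the distinguished component of the stability manifold of a flopping curve, the nonvanishing of $Z(\cO_C(-1))$ is due to Toda \cite{To}. Hara and Wemyss \cite{HW} classify $t$-structures on the null categories of flops. We give a direct proof of the local statement that we need, using a construction of Rickard \cite{Ri}.
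\item Deformations of stability conditions with massless objects are studied in general by Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW}, and Theorem~\ref{T:lift} follows their pattern; see also \cite{Ch} for resolutions of singularities. The $t$-structures that we use are glued as in \cite{BBD} and \cite{Br02}.
\end{enumerate}

\section{Preliminaries}\label{S:prelim}

We work over $\bC$, and functors between derived categories are derived. We write $\hom$ for $\dim\Hom$.

\subsection{Stability conditions}

A \emph{slicing} $\cP$ on a triangulated category consists of full additive subcategories $\cP(\phi)$, for $\phi\in\bR$, such that $\cP(\phi+1)=\cP(\phi)[1]$, $\Hom(\cP(\phi),\cP(\phi'))=0$ for $\phi>\phi'$, and each object has a finite Harder--Narasimhan (HN) filtration with factors of decreasing phase. For an interval $I$, we let $\cP(I)$ be the extension closure of the $\cP(\phi)$ with $\phi\in I$. We use the notation $\cP(>\phi)$, $\tau_{>\phi}$, and so on, for half-lines and the corresponding truncations. The distance $d(\cP,\cQ)$ is the infimum of those $\eps$ such that $\cQ(\phi)\subset\cP([\phi-\eps,\phi+\eps])$ for all $\phi$. It is a generalized metric \cite[\S6]{Br07}.

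Let $X$ be a smooth projective variety, let $\Lambda$ be its numerical Grothendieck group, and fix a norm on $\Lambda\otimes\bR$. A point of $\Stab(X)$ is a pair $(Z,\cP)$, where $\cP$ is a slicing on $\Db(X)$ and $Z:\Lambda\to\bC$ is a homomorphism, such that for some $c>0$,
\[
Z(E)\in\bR_{>0}\,e^{i\pi\phi}\quad\text{and}\quad |Z(E)|\geq c\,\|[E]\|\qquad\text{for all }\phi\text{ and all }0\neq E\in\cP(\phi).
\]
The inequality is the \emph{support property}. This is the definition used in \cite{FL}. The group $\bC$ acts freely on $\Stab(X)$ by rescaling $Z$ and shifting phases, and this action commutes with that of $\Aut(\Db(X))$.

\begin{thm}[{\cite[Thm.~1.2, Lem.~6.4]{Br07}}]\label{T:bridgeland}
The map $\Stab(X)\to\Hom(\Lambda,\bC)$ is a local homeomorphism. If $(Z,\cP)$ and $(Z,\cQ)$ are stability conditions with $d(\cP,\cQ)<1$, then $\cP=\cQ$.
\end{thm}

\begin{thm}[{\cite[Thm.~3.5.1]{Po}}]\label{T:polishchuk}
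The groups $\Aut^0(X)$ and $\Pic^0(X)$ act trivially on $\Stab(X)$.
\end{thm}

The \emph{mass} $m(E)$ is the sum of $|Z|$ over the HN factors of $E$. Part (2) of the next theorem is the mass-Hom bound of \cite{HLR}.

\begin{thm}[{\cite{Li}, \cite[Thms.~1.1 and 1.3, \S1.6]{LLL}}]\label{T:existence}
Let $\iota:Y\hookrightarrow\bP^N$ be a closed subscheme. There is a $(Z_0,\cP_0)\in\Stab(\bP^N)$ such that
\[
\bar Z=Z_0\circ\iota_*,\qquad \bar\cP(\phi)=\{E\in\Db(Y):\iota_*E\in\cP_0(\phi)\}
\]
define a stability condition $\bar\sigma$ on $\Db(Y)$, and:
\begin{enumerate}
\item the skyscraper sheaves of closed points of $Y$ are $\bar\sigma$-stable of a common phase $\phi_0$;
\item for each perfect complex $P$ on $Y$ there is a constant $C_P$ such that $\hom(P,E)\leq C_P\,m(E)$ for all $E\in\Db(Y)$.
\end{enumerate}
\end{thm}

We will use the following consequence of Serre duality twice. Let $\cP$ be a slicing on $\Db(X)$, and suppose that $U$ and $U\otimes\omega_X[\dim X]$ lie in $\cP([-M,M])$. Then
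\begin{equation}\label{E:degrees}
\Hom(U,E[i])=0\qquad\text{for all }E\in\cP((0,1])\text{ and }|i|>M+1.
\end{equation}

\begin{cor}\label{C:nonempty}
In Theorem~\ref{T:existence}, $\bar\sigma$ is invariant under every automorphism of $\bP^N$ that preserves $Y$. If $Y$ is a smooth variety, then $\bar\sigma\in\Stab(Y)$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{T:polishchuk} for $\bP^N$. For the second, $\bar Z$ is numerical. By \eqref{E:degrees} and the mass-Hom bound, for each $U\in\Db(Y)$ the ratio $|\chi(U,E)|/|\bar Z(E)|$ is bounded on semistable objects. Letting $U$ range over a basis of $\Lambda$ gives the support property.
\end{proof}

\subsection{Small resolutions}\label{S:nodes}

Let $Y$ be a projective threefold whose singular locus is a finite set $\Sigma$ of nodes, and let $\pi:X\to Y$ be a projective small resolution. For $p\in\Sigma$, the fiber $C_p\cong\bP^1$ has normal bundle $\cO(-1)^{\oplus2}$. We set
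\[
S_p=\cO_{C_p}(-1),\qquad \cN=\ker\big(\pi_*:\Db(X)\to\Db(Y)\big).
\]
The following facts are standard.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} One has $\pi_*\cO_X=\cO_Y$ and $\omega_X=\pi^*\omega_Y$. The $S_p$ are mutually orthogonal, $\RHom(S_p,S_p)\cong\bC\oplus\bC[-3]$, and the derived dual of $S_p$ is $S_p[-2]$.
\item\label{N2} A bounded above complex $N$ with coherent cohomology satisfies $\pi_*N=0$ if and only if each of its cohomology sheaves is a direct sum of copies of the $S_p$ \cite[Lem.~3.1]{Br02}, \cite{VdB}.
\item\label{N3} The functor $\pi_*$ induces an equivalence $\Db(X)/\cN\cong\Db(Y)$ \cite[Thm.~2.14]{BKS}.
\end{enumerate}

Suppose that $X^+$ is a projective small resolution that differs from $X$ at every node. For a subset $\Sigma'\subset\Sigma$, glue $X$ over $Y\setminus\Sigma'$ to $X^+$ over $Y\setminus(\Sigma\setminus\Sigma')$. The result is a small resolution $\pi':X'\to Y$, with exceptional curves $C'_p$. The variety $X'$ is smooth and complete, but need not be projective.

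\begin{lem}\label{L:flop}
There is a Fourier--Mukai equivalence $\Psi:\Db(X')\to\Db(X)$ with $\pi_*\Psi\cong\pi'_*$. It sends $\cO_{C'_p}(-1)$ to $S_p[1]$ if $p\in\Sigma'$, and to $S_p$ otherwise.
\end{lem}

\begin{proof}
The blowup of $X$ along the curves $C_p$ with $p\in\Sigma'$ has projections $q$ and $q'$ to $X$ and $X'$. Put $\Psi=q_*q'^*$, so that $\pi_*\Psi\cong\pi'_*$. The functor $\Psi$ and its adjoints are linear over $Y$, so one can check locally on $Y$ that the unit and counit are isomorphisms. Over one of our two open sets $\Psi$ is the identity. Over the other it agrees with the Bondal--Orlov equivalence $\Db(X^+)\to\Db(X)$ \cite[Thm.~3.6]{BO}.

For $p\in\Sigma'$, the last claim can be checked in the formal local model $\Tot(\cO(-1)^{\oplus2})$. There $\cO_{C'_p}(-1)$ has the Koszul resolution $\cO(1)\to\cO^{\oplus2}\to\cO(-1)$, which $\Psi$ sends to $I_{C_p}(-1)\to\cO^{\oplus2}\to\cO(1)$. By the Euler sequence, this complex is isomorphic to $S_p[1]$.
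\end{proof}

\section{Main construction}\label{S:construction}

In this section we fix a finite group $G$ of order $r\geq2$, and construct a threefold $X$ with an action of $G$ on $\Db(X)$.

\subsection{The nodal threefold}

\begin{const}\label{C:Y}
Since $G$ is a quotient of a surface group, it acts freely on a smooth connected projective curve $B$ of genus at least two. Let $G$ act on $V=B^4$ through the first factor. Let $L$ be the pullback to $V$ of a very ample line bundle on $V/G$, so positive that $L$ is very ample and $L^2$ separates $1$-jets at any $r$ distinct points. Choose general sections, in this order,
\[
f\in H^0(V,L^2),\qquad u\in H^0(V,L^r)^G,\qquad w\in H^0(V,L^r)^G.
\]
Write $f_\gamma=\gamma\cdot f$ for $\gamma\in G$, and $F=\prod_{\gamma}f_\gamma$. We define
\[
Y=\{uw=F\}\subset V,\qquad D_\gamma=\{u=f_\gamma=0\},\qquad \Sigma_{\gamma\delta}=\{u=w=f_\gamma=f_\delta=0\}\quad(\gamma\neq\delta).
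\]
The group $G$ acts freely on $Y$, and $g(D_\gamma)=D_{g\gamma}$.
\end{const}

\begin{lem}\label{L:nodal}
The hypersurface $Y$ is an irreducible threefold. Its singular locus $\Sigma$ is the disjoint union, over unordered pairs, of the nonempty finite sets $\Sigma_{\gamma\delta}$, and each singular point is a node. Each $D_\gamma$ is a smooth connected surface.
\end{lem}

\begin{proof}
Fix $x\in V$ and $k$ distinct elements of $G$. The $1$-jets at $x$ of the corresponding $f_\gamma$ can be prescribed independently. So the condition that they vanish at $x$ with linearly dependent differentials has codimension at least $5$ in $H^0(V,L^2)$. It follows that for general $f$ the divisors $\{f_\gamma=0\}$ have simple normal crossings. By Bertini's theorem, this remains true after adding $\{u=0\}$ and $\{w=0\}$. All of these divisors are ample, so $D_\gamma$ is smooth and connected, and the $\Sigma_{\gamma\delta}$ are finite, nonempty and pairwise disjoint.

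Letting $w$ vary, Bertini's theorem also shows that $Y$ is smooth away from $\{u=F=0\}$. Along this locus the differential of $uw-F$ is $w\,du-dF$. It vanishes exactly when $w=0$ and two of the $f_\gamma$ vanish. At such a point $u,w,f_\gamma,f_\delta$ are local coordinates, and the equation is $uw=(\text{unit})f_\gamma f_\delta$. Finally, $Y$ is normal and connected, hence irreducible.
\end{proof}

At $p\in\Sigma_{\gamma\delta}$, the two small resolutions are the blowups of $D_\gamma$ and of $D_\delta$. Choose a total order on $G$, and let $\pi:X\to Y$ be obtained by blowing up the strict transforms of the $D_\gamma$ in increasing order. This is a projective small resolution, and the opposite order gives a projective small resolution $X^+$ that differs from it at every node. The class $K_X=\pi^*(K_V+2rL)$ is nef and big. Let $\tilde D_\beta\subset X$ denote the strict transform of $D_\beta$. For $p\in\Sigma_{\gamma\delta}$ with $\gamma<\delta$, we have
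\begin{equation}\label{E:intersections}
\tilde D_\gamma\cdot C_p=-1,\qquad \tilde D_\delta\cdot C_p=1,\qquad \tilde D_\beta\cdot C_p=0\quad\text{for }\beta\neq\gamma,\delta.
\end{equation}

\begin{lem}\label{L:picard}
The group $\Pic(X)$ is generated by the $\tilde D_\gamma$ and the image of $\Pic(V)$.
\end{lem}

\begin{proof}
We use the Grothendieck--Lefschetz theorem of Ravindra and Srinivas \cite[Thm.~1]{RS}. It states that on a normal projective variety of dimension at least $4$, restriction to a general member of a base point free ample linear system is an isomorphism on divisor class groups.

Let $z$ be the tautological fiber coordinate on $\Tot(L^r)$, and let $\cY=\{uz=F\}\subset\Tot(L^r)$. This is an irreducible hypersurface whose singular locus has dimension one, so it is a normal fourfold. The open set $\{u\neq0\}\subset\cY$ is isomorphic to an open subset of $V$, and the components of its complement are the divisors $\Tot(L^r|_{D_\gamma})$. Hence $\Cl(\cY)$ is generated by these divisors and the image of $\Pic(V)$.

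Now $\Tot(L^r)$ is the complement of the vertex in the projective cone over $V$, embedded by $|L^r|$. Let $\bar\cY$ be the normalization of the closure of $\cY$ in this cone. It differs from $\cY$ by finitely many points, so $\Cl(\bar\cY)=\Cl(\cY)$. The sections $z$ and $H^0(V,L^r)^G$ span a base point free ample linear system on $\bar\cY$, whose general member $\{z=w\}$ is $Y$. Therefore $\Cl(\cY)\cong\Cl(Y)=\Pic(X)$.
\end{proof}

\subsection{The action}

\begin{defn}
An \emph{orientation} assigns to each node $p\in\Sigma_{\gamma\delta}$ an ordering $(\gamma_p,\delta_p)$ of the pair $\{\gamma,\delta\}$. It is \emph{invariant} if $(\gamma_{gp},\delta_{gp})=(g\gamma_p,g\delta_p)$ for all $g\in G$ and $p\in\Sigma$.
\end{defn}

Invariant orientations exist because $G$ acts freely on $\Sigma$. Fix one, and let $X'$ be the small resolution of Section~\ref{S:nodes} for $\Sigma'=\{p:\gamma_p>\delta_p\}$. Near each node $p$, $X'$ is the blowup of $D_{\gamma_p}$, so the action of $G$ on $Y$ lifts to $X'$. With $\Psi$ as in Lemma~\ref{L:flop}, we define an action of $G$ on $\Db(X)$ and objects $S'_p\in\{S_p,S_p[1]\}$ by
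\[
\Phi_g=\Psi\circ g_*\circ\Psi^{-1},\qquad S'_p=\Psi(\cO_{C'_p}(-1)).
\]

\begin{prop}\label{P:action}
This action has the following properties.
\begin{enumerate}
\item $\Phi_g(S'_p)\cong S'_{gp}$ and $\pi_*\Phi_g\cong g_*\pi_*$.
\item The classes $[S'_p]\in\Lambda$ satisfy exactly the same linear relations as the vectors $e_{\delta_p}-e_{\gamma_p}\in\bZ^G$.
\item If $g\neq1$ has order $k$ and $p\in\Sigma_{1g}$, then $\sum_{j=0}^{k-1}[\Phi_g^j(S_p)]=0$ in $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{L:flop}. For any $E\in\Db(X)$, Riemann--Roch on $C_p$ gives $\chi(E\otimes S_p)=c_1(E)\cdot C_p$. Line bundles from $V$ have degree zero on $C_p$. So by Lemma~\ref{L:picard}, a linear combination of the $[S'_p]$ vanishes if and only if it is killed by $\chi(\cO(\tilde D_\beta)\otimes-)$ for all $\beta\in G$. By \eqref{E:intersections}, the values of these functionals on $S'_p$ form the vector $e_{\delta_p}-e_{\gamma_p}$; when $\gamma_p>\delta_p$, the sign comes from the shift in $S'_p=S_p[1]$. This proves (2). The sum in (3) corresponds to $\pm\sum_j(e_{g^{j+1}}-e_{g^j})=0$.
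\end{proof}

\section{The obstruction to fixed points}\label{S:obstruction}

The goal of this section is the following nonvanishing theorem.

\begin{thm}\label{T:nonvanishing}
Let $X$ be a smooth projective $n$-fold, and let $\pi:X\to Y$ be a birational morphism onto a closed subvariety of an abelian variety $A$. Suppose that over the completed local ring at a point $p\in Y$, $\pi$ is the product of a small resolution of a threefold node with a smooth factor. Let $C=\pi^{-1}(p)$. Then $Z(\cO_C(-1))\neq0$ for every $(Z,\cP)\in\Stab(X)$.
\end{thm}

Let $\cD_p\subset\Db(X)$ be the category of complexes supported on $C$. We first study $t$-structures on $\cD_p$, and then show that stability conditions restrict to it.

\subsection{Hearts supported on a flopping curve}

By d\'evissage, $K_0(\cD_p)$ is free on the classes of $\cO_C(-1)$ and of a point $\cO_x$, with $x\in C$. These have Euler characteristic $\chi=0$ and $\chi=1$. Since $\omega_X$ is trivial on the formal neighborhood of $C$, Serre duality gives $\Hom(E,E')^*\cong\Hom(E',E[n])$ on $\cD_p$.

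\begin{prop}\label{P:local}
There is no bounded $t$-structure on $\cD_p$ such that $\chi(E)>0$ for every nonzero object $E$ of the heart.
\end{prop}

\begin{proof}
Suppose that $\cH$ is such a heart. It has finite length, because $\chi$ is integer valued. Since $K_0(\cH)\cong\bZ^2$, it has exactly two simple objects $T_1$ and $T_2$. Write $[\cO_x]=a_1[T_1]+a_2[T_2]$ with $a_i\in\bZ$. We will show that $a_1,a_2>0$. This is a contradiction, because it gives $1=a_1\chi(T_1)+a_2\chi(T_2)\geq2$.

Let $R$ be the completed local ring of $Y$ at $p$, which is a Cohen--Macaulay domain, and let $\hat X=X\times_Y\Spec R$. By \cite{VdB}, the tilting bundle $\cO\oplus\cO(1)$ gives an $R$-linear equivalence $\Db(\hat X)\cong\Db(\Gamma\text{-mod})$, where $\Gamma$ is a finite $R$-algebra of finite global dimension. It identifies $\cD_p$ with the complexes whose cohomology has finite length. Let $K$ be the Koszul complex on a system of parameters $x_1,\ldots,x_n$ of $R$. Fix $i\in\{1,2\}$.

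\smallskip
\noindent\textit{There is an object $I\in\mathrm{D}(\Gamma)$ with $\RHom(T_j,I)=\bC$ for $j=i$, and $0$ otherwise:}
\smallskip

We follow \cite[\S5]{Ri}. Let $I_0=T_i$, and let $I_{m+1}$ be the cone of the evaluation map
\[
J_m=\bigoplus_{j}\bigoplus_{k\geq1}\Hom(T_j[-k],I_m)\otimes T_j[-k]\longrightarrow I_m.
\]
The map $\Hom(T_j,I_m[k])\to\Hom(T_j,I_{m+1}[k])$ is zero for $k\geq1$. It is bijective for $k\leq0$, because $\Hom(T_j,J_m[k])=0$ for $k\leq0$, and $\Hom(T_j,J_m[1])\to\Hom(T_j,I_m[1])$ is bijective. The $T_j$ are compact in $\mathrm{D}(\Gamma)$, so the homotopy colimit $I$ of the $I_m$ has the stated property.

\smallskip
\noindent\textit{There is an object $P\in\Db(\hat X)$ with $\RHom(P,T_j)=\bC$ for $j=i$, and $0$ otherwise:}
\smallskip

Consider the complex of right $\Gamma$-modules $M=\Hom_\bC(I,\bC)$. It is a homotopy limit of complexes with finite length cohomology, so it is derived complete for the maximal ideal of $R$. For $E\in\cD_p$ one has $M\otimes_\Gamma E\cong\RHom(E,I)^*$. This has finite total dimension, because $T_1$ and $T_2$ generate $\cD_p$. Taking $E=\Gamma\otimes_RK$, we see that $M\otimes_RK$ has finite dimensional total cohomology.

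Let $M_l$ be the tensor product of $M$ with the Koszul complex on $x_1,\ldots,x_l$. Its cohomology modules are derived complete, and $H^k(M_{l-1})/x_l$ embeds in $H^k(M_l)$. By the derived Nakayama lemma \cite[Tag 0G1U]{St}, a derived complete module is zero, or finitely generated, as soon as it is so modulo $x_l$. Descending induction on $l$ shows that $M=M_0$ has finitely generated total cohomology. Thus $M$ is perfect over $\Gamma$, and we take $P$ to be its dual.

\smallskip
\noindent\textit{The coefficient $a_i$ is positive:}
\smallskip

Let $Q=P\otimes_RK\in\cD_p$. Then $\Hom(Q,T_j[k])$ is $\bigwedge^k\bC^n$ for $j=i$, and is zero otherwise. In particular it vanishes for $k<0$, so $Q$ has no $\cH$-cohomology in positive degrees. By Serre duality, $\Hom(T_j,Q[k])$ also vanishes for $k<0$, so $Q$ has no $\cH$-cohomology in negative degrees. Hence $Q\in\cH$, and $T_i$ is a quotient of $Q$.

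Let $e$ be the length of $R/(x_1,\ldots,x_n)$. For a finitely generated $R$-module $N$, the Euler characteristic of $N\otimes_RK$ is $e\rk N$. Therefore
\[
\chi(Q\otimes\cO(k))=\chi\big(\mathrm{R}\Gamma(\hat X,P\otimes\cO(k))\otimes_RK\big)=e\rk P
\]
is independent of $k$. It follows that $[Q]=\chi(Q)[\cO_x]$ in $K_0(\cD_p)$. The multiplicity of $T_i$ in $Q$ is then $\chi(Q)a_i$. Both this multiplicity and $\chi(Q)$ are positive, so $a_i>0$.
\end{proof}

\subsection{Restricting stability conditions}

The argument for the next lemma is that of \cite{FLZ}.

\begin{lem}\label{L:restrict}
In the situation of Theorem~\ref{T:nonvanishing}, the HN factors of an object $E\in\cD_p$ lie in $\cD_p$, for every stability condition in $\Stab(X)$.
\end{lem}

\begin{proof}
Let $a:X\to A$ be the given map. Any $\xi\in\Pic^0(A)$ is trivial near $p$, so $E\otimes a^*\xi\cong E$. By Theorem~\ref{T:polishchuk} and the uniqueness of HN filtrations, each cohomology sheaf $N$ of each HN factor of $E$ also satisfies $N\otimes a^*\xi\cong N$ for all $\xi$.

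For a sufficiently ample line bundle $H$, the sheaf $N'=\mathrm{R}^0a_*(N\otimes H)$ has support $a(\operatorname{supp}N)$, and it is invariant under $\Pic^0(A)$. The cohomology sheaves of its Fourier--Mukai transform are then invariant under translation. They are therefore homogeneous vector bundles, which are the transforms of sheaves of finite length \cite[Ex.~3.2]{Mu}. So $N'$ has finite support.

Thus the HN filtration of $E$ lies in the category of complexes supported on finitely many fibers of $\pi$. This category is the orthogonal direct sum of the categories supported on single fibers. Summands of semistable objects are semistable, so projecting to $\cD_p$ gives another HN filtration of $E$. By uniqueness, it is the original one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonvanishing}]
Suppose that $Z(\cO_C(-1))=0$. Then $Z(E)=\chi(E)Z(\cO_x)$ for all $E\in\cD_p$. By Lemma~\ref{L:restrict}, $\cP$ restricts to a slicing on $\cD_p$. In particular $Z(\cO_x)\neq0$, and after acting by $\bC$ we may assume that $Z(\cO_x)=1$. Every semistable object of $\cD_p$ now has integral phase. So $\cP(0)\cap\cD_p$ is the heart of a bounded $t$-structure, and $\chi=Z$ is positive on its nonzero objects. This contradicts Proposition~\ref{P:local}.
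\end{proof}

\subsection{Freeness of the action}

Let $X$ and $B$ be as in Section~\ref{S:construction}, and let $X_n=X\times B^{n-3}$ for $n\geq3$. The equivalence $\Psi\boxtimes\mathrm{id}$ transports the action of $G$ on the first factor of $X'\times B^{n-3}$ to an action on $\Db(X_n)$, which we again denote by $\Phi_g$.

\begin{thm}\label{T:free}
The manifold $\Stab(X_n)$ is nonempty, and $G$ acts freely on $\Stab(X_n)$ and on $\Stab(X_n)/\bC$.
\end{thm}

\begin{proof}
It is nonempty by Corollary~\ref{C:nonempty}. Suppose that $g\neq1$ has order $k$, and that $\Phi_g(\sigma)=\sigma\cdot\lambda$ for some $\sigma=(Z,\cP)$ and $\lambda\in\bC$. Then $\sigma=\sigma\cdot k\lambda$, so $\lambda=0$, and $Z$ is invariant under $\Phi_g$.

Choose $p\in\Sigma_{1g}$ and $b\in B^{n-3}$, and let $S$ be the pushforward of $S_p$ along $X\times\{b\}\hookrightarrow X_n$. This pushforward commutes with $\Phi_g$ and preserves numerical equivalence. So Proposition~\ref{P:action}(3) gives $kZ(S)=0$. On the other hand, $Y\times B^{n-3}\subset B^{n+1}$ embeds in a power of the Jacobian of $B$. Theorem~\ref{T:nonvanishing}, applied at the point $(p,b)$, gives $Z(S)\neq0$, which is a contradiction.
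\end{proof}

Since $[2]$ acts trivially on $\Stab(X_n)/\bC$, the group $G$ embeds in both $\Aut(\Db(X_n))$ and $\Aut(\Db(X_n))/\bZ[2]$. So both questions of \cite{FL} have a negative answer.

\begin{rem}
The action on $\Db(X)$ does preserve a bounded $t$-structure with noetherian heart, namely $\Psi(\Coh X')$. So the obstruction is not a lack of invariant $t$-structures.
\end{rem}

\section{Stability conditions near a nodal threefold}\label{S:lift}

In this section, $\pi:X\to Y$ is any projective small resolution of a nodal projective threefold. We fix an embedding $\iota:Y\hookrightarrow\bP^N$ and a stability condition $\bar\sigma=(\bar Z,\bar\cP)$ as in Theorem~\ref{T:existence}. We also write $\bar Z$ for the homomorphism $\bar Z\circ\pi_*:\Lambda\to\bC$.

Given $\alpha=(\alpha_p)\in\bR^\Sigma$, facts \ref{N1} and \ref{N2} show that there is a slicing $\cN_\alpha$ on $\cN$ in which $S_p$ has phase $\alpha_p$. We define
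\[
\cP_\alpha(\phi)=\big\{E\in\Db(X)\ :\ \pi_*E\in\bar\cP(\phi),\ \ \Hom(\cN_\alpha(>\phi),E)=0=\Hom(E,\cN_\alpha(<\phi))\big\}.
\]
Our parameter space is
\[
\cW=\big\{(W,\alpha)\in\Hom(\Lambda,\bC)\times\bR^\Sigma\ :\ W(S_p)\in\bR_{>0}\,e^{i\pi\alpha_p}\text{ for all }p\in\Sigma\big\}.
\]

\begin{thm}\label{T:lift}
Each $\cP_\alpha$ is a slicing. Let $\Omega\subset\cW$ be compact, and let $0<\eps<1/8$. The following hold for all sufficiently small $t>0$.
\begin{enumerate}
\item For each $(W,\alpha)\in\Omega$, there is a unique $\sigma_t(W,\alpha)\in\Stab(X)$ whose central charge is $\bar Z+tW$ and whose slicing is at distance at most $\eps$ from $\cP_\alpha$.
\item The map $\sigma_t:\Omega\to\Stab(X)$ is continuous.
\item Suppose that $\eps$ is sufficiently small, depending only on $\bar\sigma$. If $\alpha_p=\phi_0-\frac12$ for all $p$, then $\sigma_t(W,\alpha)$ is geometric.
\end{enumerate}
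\end{thm}

The proof is at the end of the section. It uses three lemmas, which construct $\cP_\alpha$, bound the classes of its semistable objects, and correct it to the slicing of a stability condition.

\subsection{Lifting the slicing}

We call $E\in\cP_\alpha(\phi)$ \emph{pure} if $\Hom(\cN_\alpha(\phi),E)=0=\Hom(E,\cN_\alpha(\phi))$.

\begin{lem}\label{L:slicing}
The categories $\cP_\alpha(\phi)$ form a slicing, which restricts to $\cN_\alpha$ on $\cN$. Furthermore:
\begin{enumerate}
\item $d(\cP_\alpha,\cP_{\alpha'})\leq\max_p|\alpha_p-\alpha'_p|$;
\item every $E\in\cP_\alpha(\phi)$ is an iterated extension of objects of $\cN_\alpha(\phi)$ and one pure object of $\cP_\alpha(\phi)$, which may be zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be a half-line $(\phi,\infty)$ or $[\phi,\infty)$, with complement $I^c$. We claim that every $E\in\Db(X)$ fits in exact triangles
\begin{align}
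N\to E\to E',&\quad\text{with } N\in\cN_\alpha(I)\text{ and }\Hom(\cN_\alpha(I),E')=0,\label{E:left}\\
E''\to E\to N',&\quad\text{with } N'\in\cN_\alpha(I^c)\text{ and }\Hom(E'',\cN_\alpha(I^c))=0.\label{E:right}
\end{align}
Fix $p$, and let $k$ be the largest integer with $\Hom(S_p[k],E)\neq0$, if there is one. If $\alpha_p+k\in I$, replace $E$ by the cone of $\Hom(S_p[k],E)\otimes S_p[k]\to E$. Because $\Ext^1(S_p,S_p)=0$, the cone receives no nonzero map from $S_p[j]$ for $j\geq k$. Maps from the objects at the other nodes are unchanged. Finitely many such steps give \eqref{E:left}, and \eqref{E:right} is dual.

Now define
\begin{align*}
\cT_I&=\{E:\pi_*E\in\bar\cP(I),\ \Hom(E,\cN_\alpha(I^c))=0\},\\
\cF_I&=\{E:\pi_*E\in\bar\cP(I^c),\ \Hom(\cN_\alpha(I),E)=0\}.
\end{align*}
We check that this is a $t$-structure. A map from $E\in\cT_I$ to $E'\in\cF_I$ is killed by $\pi_*$, so by \ref{N3} it factors through some $N\in\cN$. It then factors through the truncation of $N$ in $\cN_\alpha(I)$, and so it is zero. Next, for any $E$, \ref{N3} gives a morphism $E_1\to E$ that lifts the truncation of $\pi_*E$ in $\bar\cP(I)$. By \eqref{E:right} we may assume that $E_1\in\cT_I$. Applying \eqref{E:left} to the cone of $E_1\to E$ gives a map $E\to E'$ with $E'\in\cF_I$. Its fiber is an extension of $E_1$ and an object of $\cN_\alpha(I)$, so it lies in $\cT_I$.

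These $t$-structures are bounded and nested. They restrict to those of $\cN_\alpha$, and their truncations commute with $\pi_*$. By definition, $\cP_\alpha(\phi)=\cT_{[\phi,\infty)}\cap\cF_{(\phi,\infty)}$. Given $E$, consider the discrete subset of $\bR$ consisting of the HN phases of $\pi_*E$ and the numbers $\alpha_p+k$ with $k\in\bZ$. If $\phi<\phi'$ are consecutive elements of this set, then the truncation of $E$ in $\cT_{(\phi,\infty)}\cap\cF_{[\phi',\infty)}$ is killed by $\pi_*$. It therefore lies in $\cN_\alpha((\phi,\phi'))=0$. So the truncations of $E$ at the elements of this set form an HN filtration.

Part (1) follows from the definitions of $\cT_I$ and $\cF_I$. For (2), apply \eqref{E:left} to $E$ with $I=[\phi,\infty)$, and then apply \eqref{E:right} to the resulting $E'$ with $I=(\phi,\infty)$. In both steps the construction above uses only objects $S_p[k]$ of phase $\phi$. The long exact sequences show that the result is a pure object of $\cP_\alpha(\phi)$.
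\end{proof}

\subsection{A bound for pure objects}

The functor $\pi_*$ forgets part of the numerical class. The next lemma shows that for pure objects this part is still controlled by the mass on $Y$.

\begin{lem}\label{L:bound}
For every bounded subset of $\bR^\Sigma$ there is a constant $C$ such that
\[
\|[E]\|\leq C\,|\bar Z(E)|
\]
for all $\alpha$ in this subset, all $\phi$, and all pure $E\in\cP_\alpha(\phi)$.
\end{lem}

\begin{proof}
We may assume that $\phi\in(0,1]$. All constants below are independent of $E$, $\phi$ and $\alpha$. Choose finitely many vector bundles whose classes span $\Lambda$. After twisting them all by a sufficiently negative line bundle, each of them satisfies $\Ext^k(U,S_p)=0$ for $k\neq0$ and all $p$. It suffices to bound $|\chi(U,E)|$ for each such bundle $U$. By \eqref{E:degrees} and Lemma~\ref{L:slicing}(1), there is an integer $M$ such that $\Hom(U,E[i])=0$ for $|i|>M$. So it suffices to bound $\hom(U,E[i])$ for $|i|\leq M$. Write $\bar E=\pi_*E$, and consider the exact triangle of bounded above complexes
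\[
\pi^*\bar E\to E\to N.
\]

\smallskip
\noindent\textit{The contribution of $\pi^*\bar E$:}
\smallskip

Since $\iota_*\bar E\in\cP_0((0,1])$, applying \eqref{E:degrees} to $\cO,\ldots,\cO(N)$ on $\bP^N$ and using Beilinson's resolution shows that the cohomology sheaves of $\bar E$ lie in a fixed range of degrees. By the projection formula,
\[
\Hom(U,\pi^*\bar E[i])=H^i(Y,\pi_*(U^\vee)\otimes\bar E).
\]
Choose a perfect complex $P$ and a map $P\to\pi_*(U^\vee)$ whose cone lies in sufficiently negative degrees. Then for $|i|\leq M+2$, this group is $\Hom(P^\vee[-i],\bar E)$. The mass of $\bar E$ is $|\bar Z(E)|$, so Theorem~\ref{T:existence}(2) gives a constant $C'$ with
\begin{equation}\label{E:pullback}
\hom(U,\pi^*\bar E[i])\leq C'\,|\bar Z(E)|\qquad\text{for }|i|\leq M+2.
\end{equation}

\smallskip
\noindent\textit{The contribution of $N$:}
\smallskip

We have $\pi_*N=0$, so by \ref{N2} the cohomology sheaves of $N$ have the form $H^j(N)=\bigoplus_p V_{p,j}\otimes S_p$ for finite dimensional vector spaces $V_{p,j}$. Fix $p$. By \ref{N1} and the projection formula, $\RHom(S_p,\pi^*\bar E)=0$. Hence $\Ext^i(S_p,N)=\Ext^i(S_p,E)$. Purity and Serre duality show that this group vanishes unless $\alpha_p-\phi<i<\alpha_p-\phi+3$. So for some integer $a$, it vanishes unless $a\leq i\leq a+2$.

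The spectral sequence $\Ext^k(S_p,H^j(N))\Rightarrow\Ext^{k+j}(S_p,N)$ is concentrated in $k=0$ and $k=3$. It gives maps $V_{p,j}\to V_{p,j-2}$ and exact sequences
\[
0\to\operatorname{coker}(V_{p,i-1}\to V_{p,i-3})\to\Ext^i(S_p,N)\to\ker(V_{p,i}\to V_{p,i-2})\to0.
\]
Thus $V_{p,j+2}\to V_{p,j}$ is surjective for $j\geq a$. Since $N$ is bounded above, it follows that $V_{p,j}=0$ for $j\geq a$. For $j<a$, the map $V_{p,j}\to V_{p,j-2}$ is injective. Therefore $\dim V_{p,j}\leq\dim V_{p,j-2}$ for every $j$. By our choice of $U$, we have $\Hom(U,N[j])=\bigoplus_pV_{p,j}\otimes\Hom(U,S_p)$, so
\[
\hom(U,N[j])\leq\hom(U,N[j-2])\qquad\text{for all }j.
\]

Now let $|i|\leq M$, and choose $i'\in\{-M-1,-M-2\}$ of the same parity as $i$. Since $\Hom(U,E[i'])=0$, we obtain
\begin{align*}
\hom(U,E[i])&\leq\hom(U,\pi^*\bar E[i])+\hom(U,N[i'])\\
&\leq\hom(U,\pi^*\bar E[i])+\hom(U,\pi^*\bar E[i'+1]).
\end{align*}
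By \eqref{E:pullback}, this is at most $2C'|\bar Z(E)|$.
\end{proof}

\subsection{Approximate central charges}

The next lemma is a form of Bridgeland's deformation argument \cite[\S7]{Br07}; compare \cite{BPPW}. We include a proof because the initial slicing is not assumed to underlie a stability condition.

\begin{lem}\label{L:correct}
Let $\cP$ be a slicing on $\Db(X)$, let $Z\in\Hom(\Lambda,\bC)$, let $0<\eps<1/8$, and let $c>0$. Suppose that every nonzero $E\in\cP(\phi)$ satisfies $|Z(E)|\geq c\|[E]\|$, and $Z(E)\in\bR_{>0}e^{i\pi\psi}$ for some $\psi$ with $|\psi-\phi|<\eps$. Then there is a unique $(Z,\cQ)\in\Stab(X)$ with $d(\cP,\cQ)\leq\eps$.

If a nonzero $E\in\cP(\phi)$ is not an extension of two nonzero objects of $\cP((\phi-2\eps,\phi+2\eps))$, then it is stable for $(Z,\cQ)$.
\end{lem}

\begin{proof}
Uniqueness follows from Theorem~\ref{T:bridgeland}. For $\theta\in\bR$, write $e^{-i\pi\theta}Z=\mu_\theta+id_\theta$ with $\mu_\theta$ and $d_\theta$ real, and let $\cB_\theta=\cP((\theta-\eps,\theta+\eps))$. Summing over HN factors gives a constant $c'>0$ such that
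\begin{equation}\label{E:thin}
\mu_\theta(E)\geq c'\max(1,\|[E]\|)\qquad\text{for }0\neq E\in\cP((\theta-2\eps,\theta+2\eps)).
\end{equation}
We say that a heart $\cH=\cP((a,a+1])$ is \emph{adapted} to $\theta$ if $a+\eps<\theta<a+1-\eps$. In that case $d_\theta$ is positive on the nonzero objects of $\cH\cap\cP(\geq\theta+\eps)$, and negative on those of $\cH\cap\cP(\leq\theta-\eps)$.

\smallskip
\noindent\textit{A $t$-structure for each $\theta$:}
\smallskip

Let $\cH$ be adapted to $\theta$, and let $E\in\cH$. Call a subobject $E'\subset E$ \emph{good} if $E'\in\cP(>\theta-\eps)$ and $E/E'\in\cP(<\theta+\eps)$. Any subobject $E'$ can be made good by first passing to $E'_1=\tau_{>\theta-\eps}E'$, and then to the preimage of $\tau_{\geq\theta+\eps}(E/E'_1)$. This strictly increases $d_\theta$ unless $E'$ was already good.

The smallest good subobject is $\tau_{\geq\theta+\eps}E$, the largest is $\tau_{>\theta-\eps}E$, and the quotient of two nested good subobjects lies in $\cB_\theta$. By \eqref{E:thin}, good subobjects have finitely many classes, and chains of them have bounded length. So there is a minimal subobject $E_\theta\subset E$ among those maximizing $d_\theta$. It follows that
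\begin{align*}
T_\theta&=\{E\in\cH: d_\theta>0\text{ on all nonzero quotients of }E\},\\
F_\theta&=\{E\in\cH: d_\theta\leq0\text{ on all subobjects of }E\}
\end{align*}
form a torsion pair, and that $E_\theta$ is the torsion part of $E$. Let $(\cT_\theta,\cF_\theta)$ be the tilted $t$-structure, so that
\[
\cP(\geq\theta+\eps)\subset\cT_\theta\subset\cP(>\theta-\eps).
\]
It does not depend on $\cH$. Indeed, an object $E\in\cP(>\theta-\eps)$ lies in $\cT_\theta$ exactly when $\tau_{<\theta+\eps}E\in\cB_\theta$ lies in $T_\theta$. This can be tested on good subobjects, that is, on exact triangles with all three terms in $\cB_\theta$. Clearly $\cT_{\theta+1}=\cT_\theta[1]$.

\smallskip
\noindent\textit{The semistable objects:}
\smallskip

Define $\cQ(\psi)=\{E\in\cB_\psi\cap\cF_\psi:d_\psi(E)=0\}$. By \eqref{E:thin}, its nonzero objects have central charge in $\bR_{>0}e^{i\pi\psi}$, and they satisfy the support property. We claim that for $\theta<\psi$, both $\cT_\psi$ and $\cQ(\psi)$ are contained in $\cT_\theta$. In particular $\Hom(\cQ(\psi),\cQ(\theta))=0$.

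The claim is clear if $\psi-\theta\geq2\eps$. Otherwise, choose a heart adapted to both $\theta$ and $\psi$, and let $E$ lie in $T_\psi$ or in $\cQ(\psi)$. All quotients of $E$ have $d_\psi\geq0$. A nonzero quotient in $F_\theta$ would therefore lie in $\cP((\psi-\eps,\theta+\eps))$, and the phase of its central charge would be both $\geq\psi$ and $\leq\theta$. So there is no such quotient, and $E\in T_\theta$.

\smallskip
\noindent\textit{HN filtrations:}
\smallskip

The $t$-structures above are bounded and nested, so it suffices to treat $E\in\cT_\theta\cap\cF_{\theta+\eps}$. Choose a heart adapted to every $s\in[\theta,\theta+\eps]$. As $s$ increases, the subobjects $E_s$ decrease from $E$ to $0$. For $s<s'$, the quotient $E_s/E_{s'}$ lies in $T_s\cap F_{s'}\subset\cP((\theta-\eps,\theta+2\eps))$. If it is nonzero, its central charge has phase in $(s,s']$. By \eqref{E:thin}, there are only finitely many distinct $E_s$.

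Let $J$ and $J'$ be consecutive maximal intervals on which $E_s$ is constant, let $\psi=\sup J=\inf J'$, and let $E'$ be the corresponding quotient. The phase of $Z(E')$ lies in $(s,s']$ for all $s\in J$ and $s'\in J'$. So this phase is $\psi$, and $\psi\in J'$. Thus $E'\in F_\psi$ and $d_\psi(E')=0$. Then $d_\psi\geq0$ on all quotients of $E'$, so $E'\in\cB_\psi$, and hence $E'\in\cQ(\psi)$. This gives the HN filtration. Since $\cQ(\psi)\subset\cB_\psi$, we have $d(\cP,\cQ)\leq\eps$.

Finally, let $E$ be as in the last sentence of the lemma, and let $\psi$ be the phase of $Z(E)$ with $|\psi-\phi|<\eps$. Then $E\in\cB_\psi$, and $E$ is not a nontrivial extension in $\cB_\psi$. So its only good subobjects are $0$ and $E$, and it is a simple object of $\cQ(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
Let $(W,\alpha)\in\Omega$ and $0\neq E\in\cP_\alpha(\phi)$. By Lemma~\ref{L:slicing}(2), $E$ is an extension of a pure object $E^\circ$ and, for each $p$, some number $n_p\geq0$ of copies of a shift of $S_p$ of phase $\phi$. Thus
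\[
(\bar Z+tW)(E)=\rho\,e^{i\pi\phi}+tW(E^\circ),\qquad\text{where }\rho=|\bar Z(E^\circ)|+t\sum_pn_p|W(S_p)|.
\]
A pure object with $\bar Z(E^\circ)=0$ lies in $\cN_\alpha(\phi)$ and is therefore zero, so $\rho>0$. By Lemma~\ref{L:bound} and the compactness of $\Omega$, for all sufficiently small $t$ we have $|tW(E^\circ)|<\rho\sin(\pi\eps)$, uniformly in $E$, $\phi$ and $(W,\alpha)$. The same lemma shows that, for fixed $t$, the norm $\|[E]\|$ is at most a constant multiple of $\rho$. So Lemma~\ref{L:correct} applies to $\cP_\alpha$ and $\bar Z+tW$. This proves (1).

For (2), fix $(W,\alpha)\in\Omega$. For $(W',\alpha')\in\Omega$ nearby, Theorem~\ref{T:bridgeland} gives a stability condition with central charge $\bar Z+tW'$, which depends continuously on $W'$ and equals $\sigma_t(W,\alpha)$ when $W'=W$. By Lemma~\ref{L:slicing}(1), if $(W',\alpha')$ is close enough to $(W,\alpha)$, then its slicing is at distance less than $3\eps$ from that of $\sigma_t(W',\alpha')$. So the two stability conditions are equal, again by Theorem~\ref{T:bridgeland}.

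For (3), let $m_0$ be the $\bar\sigma$-mass of a skyscraper sheaf. By the support property on $\bP^N$, $\bar Z$ takes only finitely many values on semistable objects of mass at most $2m_0$. Take $\eps$ so small that any such object with phase in $J=(\phi_0-2\eps,\phi_0+2\eps)$ has phase exactly $\phi_0$.

Let $x\in X$. We have $\Hom(S_p[k],\cO_x)=0$ for $k\geq1$ and $\Hom(\cO_x,S_p[k])=0$ for $k\leq0$. Since $\alpha_p=\phi_0-\frac12$, this means that $\cO_x\in\cP_\alpha(\phi_0)$. Consider an exact triangle $E'\to\cO_x\to E''$ in $\cP_\alpha(J)$. The HN factors of $\pi_*E'$ and $\pi_*E''$ have phase in $J$ and mass at most $m_0/\cos(2\pi\eps)\leq2m_0$. So both objects lie in $\bar\cP(\phi_0)$. As $\cO_{\pi(x)}$ is stable, one of them is zero. Then $E'$ or $E''$ lies in $\cN_\alpha(J)=0$. By Lemma~\ref{L:correct}, $\cO_x$ is stable. Its phase lies within $\eps$ of $\phi_0$ and is determined by its class, so it does not depend on $x$.
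\end{proof}

\section{An invariant component}\label{S:component}

We return to the threefold $X$ of Section~\ref{S:construction}, and assume that $G$ has odd order. Choose a subset $T\subset G$ with $G\setminus\{1\}=T\sqcup T^{-1}$. Order the pair at each node so that $\gamma_p^{-1}\delta_p\in T$. This is an invariant orientation, and it is constant on each $\Sigma_{\gamma\delta}$.

\begin{thm}\label{T:component}
For this orientation, $G$ preserves a connected component of $\Stab(X)$ that contains geometric stability conditions, and it acts freely on that component.
\end{thm}

\begin{proof}
Freeness is Theorem~\ref{T:free}. Embed $Y$ in $\bP^N$ using $H^0(V,L)$. This embedding is $G$-equivariant, so $\bar\sigma$ is $G$-invariant by Corollary~\ref{C:nonempty}.

By Proposition~\ref{P:action}(1), $\Phi_g$ carries $\cN_\alpha$ to $\cN_{g\alpha}$, where $g\alpha$ assigns to $S'_{gp}$ the phase that $\alpha$ assigns to $S'_p$. It follows from the same statement that
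\begin{equation}\label{E:equivariance}
\Phi_g(\cP_\alpha)=\cP_{g\alpha}\qquad\text{and}\qquad\bar Z\circ\Phi_g^{-1}=\bar Z.
\end{equation}
The group $G$ acts on $\cW$ by $g(W,\alpha)=(W\circ\Phi_g^{-1},g\alpha)$. Let $\cW_0\subset\cW$ be the subset on which $\alpha$ is constant on each $\Sigma_{\gamma\delta}$. The shift relating $S'_p$ to $S_p$ is constant on each $\Sigma_{\gamma\delta}$, and $G$ permutes these sets. So $G$ preserves $\cW_0$.

We claim that $\cW_0$ is path connected. By Proposition~\ref{P:action}(2), the class $[S_p]$ depends only on the pair $\{\gamma,\delta\}$ with $p\in\Sigma_{\gamma\delta}$. These classes are nonzero, and the classes of distinct pairs are not proportional. So they define distinct hyperplanes $H_{\gamma\delta}\subset\Hom(\Lambda,\bC)$. The space $\cW_0$ is a covering of the connected complement of these hyperplanes. Its fiber over a point consists of the choices of one real phase for each pair, each determined modulo $2$. A small loop around a general point of $H_{\gamma\delta}$ changes the phase for $\{\gamma,\delta\}$ by $2$ and leaves the others unchanged. So the monodromy acts transitively on the fiber, which proves the claim.

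Let $H$ be an ample line bundle on $X$, so that $\chi(H\otimes S_p)=H\cdot C_p>0$. Then
\[
W=e^{i\pi(\phi_0-1/2)}\chi(H\otimes-),\qquad\alpha_p=\phi_0-\tfrac12
\]
defines a point $x_0\in\cW_0$. For each $g\in G$ choose a path in $\cW_0$ from $x_0$ to $gx_0$, and let $\Omega$ be the union of these paths. Apply Theorem~\ref{T:lift} to $\Omega$, with $\eps$ and then $t$ sufficiently small. The set $\sigma_t(\Omega)$ is connected, and $\sigma_t(x_0)$ is geometric. By \eqref{E:equivariance} and the uniqueness in Theorem~\ref{T:lift}(1), we have $\Phi_g(\sigma_t(x_0))=\sigma_t(gx_0)$. Thus every $\Phi_g$ preserves the component containing $\sigma_t(x_0)$.
\end{proof}

\begin{rem}
An involution $g$ exchanges the two elements of the pair $\{1,g\}$, so no invariant orientation is constant on $\Sigma_{1g}$. This is why Theorem~\ref{T:component} requires odd order. We do not know whether an involution of $\Db(X)$ can preserve a component of $\Stab(X)$ and act freely on it.
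\end{rem}

\end{document}
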